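\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\leT}{\leq_{T}}
\newcommand{\eqT}{\equiv_{T}}
\newcommand{\dprk}{\operatorname{dp-rk}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\title{The cofinal types of directed sets definable in dp-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\small \emph{2020 Mathematics Subject Classification.} 03C45, 03C64 (Primary), 06A06, 54A20 (Secondary).}

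\begin{abstract}
We classify the directed sets definable in a dp-minimal structure up to definable cofinal equivalence. Each is equivalent to a finite product of rays, that is, of directed sets in which every unbounded subset is cofinal. The factors are unique, and their number is at most the dp-rank. In a linearly ordered structure the factors can be taken to be initial or final segments, although in general they cannot be taken to be linear. This turns a theorem of And\'ujar Guerrero, Thomas and Walsberg on o-minimal expansions of ordered groups into a classification, and extends it to all o-minimal structures and beyond.
\end{abstract}

\section{Introduction}

A directed set definable in a tame structure should have few ways of tending to infinity. And\'ujar Guerrero, Thomas and Walsberg \cite[Theorem 8]{atw} made this precise for an o-minimal expansion $R$ of an ordered group. They proved that every definable directed set receives a definable cofinal map from $R^{>0}\times R^{>0}$, where the first coordinate tends to $0$ and the second to $\infty$. They also showed that in a dense linear order no single directed set can play this role.

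Our main result (Theorem~\ref{thm:main}) determines the definable cofinal type of every directed set definable in a dp-minimal structure: it is a product of finitely many uniquely determined one-variable types, which we call rays. The hypothesis covers all o-minimal and weakly o-minimal theories, Presburger arithmetic, and the algebraically closed, real closed and $p$-adically closed valued fields. We need no group, order or definable choice. The bound on the number of factors is sharp. We do not know whether a similar theorem holds for all NIP structures.

Several extensions of \cite{atw} precede this one. And\'ujar Guerrero \cite{ag21,ag24} showed that in any o-minimal structure a definable filter basis extends to a definable type which has a definable basis of cells. And\'ujar Guerrero and Johnson \cite{aj} showed that in a $p$-adically closed field it is refined by a chain indexed by the value group. Fujita \cite{fujita} carried the theorem of \cite{atw} over to the definably complete locally o-minimal setting; those structures need not be dp-minimal, and our result does not contain his. Outside model theory, cofinal types go back to Tukey \cite{tukey}, and cofinal products of chains appear in the work of Milner and Pouzet \cite{mp}.

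The proof borrows several ideas. Our treatment of one variable is close to Simon's proof that an invariant type of dp-rank one is definable or finitely satisfiable \cite{simon14}, and induction on variables is the method of \cite{ss}. The extraction of linear orders from NIP formulas was initiated in \cite{simon18}. Proposition~\ref{prop:growth} is a dp-minimal counterpart of the uniform growth bounds of Ramakrishnan \cite{ram}. Lemmas~\ref{lem:closure} and~\ref{lem:family} use Rosenthal's splitting argument \cite{ros}, which has a relative for cofinal families in \cite{bbks}.

Section~\ref{sec:def} fixes the terminology. In Section~\ref{sec:main} we prove the main theorem and show that rays cannot be replaced by linear orders. In Section~\ref{sec:ordered} we identify the rays in ordered structures and in algebraically closed valued fields, and recover the theorem of \cite{atw}. Section~\ref{sec:top} contains an application to definable topologies.

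\section{Definitions}\label{sec:def}

We work in a first-order structure $\MM$ with universe $M$, and definability allows parameters. A \emph{directed set} is a nonempty preordered set in which finite subsets have upper bounds. The downward directed sets of \cite{atw} are handled by reversing the preorder. An interpretable directed set is treated as a definable one by pulling its preorder back to tuples. We write $\dn a=\{x:x\leq a\}$ and $\up a=\{x:x\geq a\}$. A subset is \emph{bounded} if it lies in some $\dn a$. Products carry the coordinatewise preorder, and the empty product is a point.

\begin{definition}
Let $P$ and $Q$ be definable directed sets. An \emph{exhaustion of $P$ by $Q$} is a definable family $(B_t)_{t\in Q}$ of bounded subsets of $P$ which increases with $t$ and has union $P$. We write $P\leT Q$ if there is one. We call $P$ and $Q$ \emph{equivalent}, and write $P\eqT Q$, if $P\leT Q$ and $Q\leT P$. The equivalence classes are the \emph{definable cofinal types}.
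\end{definition}

The members of an exhaustion may be assumed to be downward closed. The relation $\leT$ is transitive, and $P_1\times P_2$ is a least upper bound of $P_1$ and $P_2$. A directed set is equivalent to each of its definable cofinal subsets.

\begin{remark}\label{rem:choice}
In \cite{atw} a map $\gamma:Q\to P$ is called \emph{cofinal} if, for each $u\in P$, one has $\gamma(t)\geq u$ for all large $t$. A definable cofinal map yields the exhaustion $B_t=\bigcap_{s\geq t}\dn\gamma(s)$. Conversely, choosing an upper bound $\gamma(t)$ of each member $B_t$ of an exhaustion yields a cofinal map. So when $\MM$ has definable choice, $P\leT Q$ means exactly that there is a definable cofinal map $Q\to P$.
\end{remark}

\begin{definition}
A \emph{ray} is a definable directed set $L$ with no greatest element such that $L\setminus\up a$ is bounded for every $a\in L$. The last condition says that every unbounded subset of $L$ is cofinal.
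\end{definition}

For example, a definable linear preorder with no greatest element is a ray.

\begin{lemma}\label{lem:prime}
Let $L$ be a ray.
\begin{enumerate}[(1)]
\item If $L\leT Q_1\times Q_2$, then $L\leT Q_1$ or $L\leT Q_2$.
\item If $L'$ is a ray and $L\leT L'$, then $L\eqT L'$.
\end{enumerate}
Hence, for finite families of rays, $\prod_i L_i\leT\prod_j L'_j$ if and only if each $L_i$ is equivalent to some $L'_j$.
\end{lemma}

\begin{proof}
We use exhaustions with downward closed members.

(1) Given $(B_{s,t})$, put $C_t=\bigcup_sB_{s,t}$. If some $C_t$ is unbounded, then it equals $L$, and $(B_{s,t})_s$ is an exhaustion by $Q_1$. Otherwise $(C_t)$ is an exhaustion by $Q_2$.

(2) Given $(B_t)_{t\in L'}$, put $C_x=\{t:x\notin B_t\}$ for $x\in L$. These sets are not cofinal, so they are bounded. They increase with $x$, and they cover $L'$ because no $B_t$ equals $L$.
\end{proof}

The structure $\MM$ is \emph{dp-minimal} if there are no formulas $\varphi(y,v)$ and $\psi(y,w)$, with $y$ a single variable, such that for every $k$ one can find $v_i$, $w_j$ and $y_{ij}$ ($i,j\leq k$) with
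\[
\varphi(y_{ij},v_l)\Leftrightarrow l=i,\qquad \psi(y_{ij},w_l)\Leftrightarrow l=j.
\]
See \cite{dgl,guide} for examples and basic facts. A dp-minimal structure is NIP: no definable family shatters arbitrarily large finite sets, and no formula alternates infinitely often along an indiscernible sequence. For an $A$-definable set $X$, we have $\dprk(X)\geq k$ if, in a monster model, there are $a\in X$ and $k$ sequences, mutually indiscernible over $A$, none of which is indiscernible over $Aa$. In a dp-minimal structure $\dprk(M^n)\leq n$ \cite{kou}. By cell decomposition it follows that $\dprk(X)\leq\dim X$ in an o-minimal structure.

For a global definable type $p$ we write $\forall^p y\,\varphi(y,b)$ if $\varphi(y,b)\in p$, and say that $\varphi(y,b)$ holds for \emph{generic} $y$. This is a definable condition on $b$, and $\forall^p$ commutes with the Boolean connectives. A string $\forall^{p_1}y_1\cdots\forall^{p_m}y_m$ is again the quantifier of a definable type, which is realized by choosing each $y_i$ over the preceding ones. Two definable types \emph{commute} if their quantifiers can always be interchanged.

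\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\MM$ be dp-minimal and let $P\subseteq M^n$ be a definable directed set. There are pairwise inequivalent rays $L_1,\ldots,L_k$, whose underlying sets are subsets of $M$, such that
\[
P\eqT L_1\times\cdots\times L_k.
\]
The rays are unique up to equivalence and reordering, and $k\leq\dprk(P)\leq n$.
\end{theorem}

Uniqueness follows from Lemma~\ref{lem:prime}. That given formulas define rays and exhaustions is a first-order condition on their parameters, and a repeated factor can be deleted from a product. So for the existence statement we may assume that $\MM$ is a monster model, and we do so until the proof is complete.

We first produce rays from families of subsets of $M$. We then prove a uniform bound on growth along a ray. Finally we induct on the number of variables. Dp-minimality enters the first two steps through the following lemma.

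\begin{lemma}\label{lem:triangle}
Let $\mathcal A$ be a definable family of subsets of $M$ and let $\chi(y,w)$ be a formula. For some $m$, there are no pairwise disjoint $A_1,\ldots,A_m\in\mathcal A$, tuples $w_1,\ldots,w_m$ and points $y_{ij}\in A_i$ such that $\chi(y_{ij},w_l)$ fails for $l=j$ and holds for all $l>j$.
\end{lemma}

\begin{proof}
Suppose that they exist for every $m$, and fix $k$. By Ramsey's theorem we can keep $k$ values of $i$ and $2k$ values of $j$ in such a way that, for $l<j$, the truth value of $\chi(y_{ij},w_l)$ depends only on $i$. After renumbering, $y_{i,2j-1}$ lies in $A_l$ exactly when $l=i$. It satisfies $\neg(\chi(y,w_{2l-1})\leftrightarrow\chi(y,w_{2l}))$ exactly when $l=j$. As $k$ is arbitrary, this contradicts dp-minimality.
\end{proof}

A \emph{bornology} on a definable set $X\subseteq M$ is a definable increasing family $(X_u)$ with union $X$, indexed by a definable directed set. A subset of $X$ is \emph{bounded} if it lies in some $X_u$. A global type on $X$ is \emph{unbounded} if it contains no bounded set. Every unbounded definable set belongs to an unbounded type. Fix a bornology for the next three statements.

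\begin{lemma}\label{lem:decide}
Let $p$ be an unbounded type.
\begin{enumerate}[(1)]
\item For each formula $\varphi(y,b)$ there is $S\in p$, with $S\subseteq X$, such that for all $b$
\[
\varphi(y,b)\in p\iff S\setminus\varphi(M,b)\text{ is bounded}.
\]
In particular, $p$ is definable.
\item If a definable type $r$ does not commute with $p$, then there is a definable family $(D_z)$ of bounded sets such that $\forall^py\,\forall^rz\ (y\in D_z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show that the unbounded types have only finitely many restrictions to $\varphi$, for then we can take $S$ to isolate the restriction of $p$ among them.

Suppose that there are infinitely many. Split an infinite set of restrictions by an instance $\varphi(y,b_1)$, pick a type $p_1$ on one side, and continue inside the other side, which we arrange to be infinite. After passing to a subsequence and possibly negating $\varphi$, we have unbounded types $p_l$ with $\neg\varphi(y,b_l)\in p_l$ and $\varphi(y,b_j)\in p_l$ for $j<l$. So the sets
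\[
E_l=\{y\in X:\neg\varphi(y,b_l)\wedge\textstyle\bigwedge_{j<l}\varphi(y,b_j)\}
\]
are unbounded. For any $m$ we can therefore choose $u_0\leq\cdots\leq u_m$ such that each $X_{u_i}\setminus X_{u_{i-1}}$ meets all of $E_1,\ldots,E_m$. Taking $w_j=b_{m+1-j}$ contradicts Lemma~\ref{lem:triangle}.

(2) Choose $\psi$ with $\forall^py\,\forall^rz\,\psi(y,z)$ and $\forall^rz\,\forall^py\,\neg\psi(y,z)$, and let $S$ be given by (1) for $\neg\psi$. Put $D_z=S\cap\psi(M,z)$ if $\forall^py\,\neg\psi(y,z)$, and $D_z=\emptyset$ otherwise.
\end{proof}

The next lemma says that, outside one bounded set, generic truth is uniform on bounded sets.

\begin{lemma}\label{lem:uniform}
Let $r$ be a definable type, let $\chi(y,w)$ be a formula, and put $S_0=\{y\in X:\forall^rw\,\chi(y,w)\}$. There is an index $v$ such that $S=S_0\setminus X_v$ satisfies
\[
\forall u\ \forall^rw\ \forall y\in S\cap X_u\ \ \chi(y,w).
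\]
\end{lemma}

Note that $S$ belongs to every unbounded type $p$ with $\forall^py\,\forall^rw\,\chi(y,w)$.

\begin{proof}
Otherwise there are $u_0\leq u_1\leq\cdots$ such that each $A_i=S_0\cap(X_{u_i}\setminus X_{u_{i-1}})$ satisfies $\forall^rw\,\exists y\in A_i\ \neg\chi(y,w)$. Recursively in $j$, let $w_j$ realize $r$ over all parameters and points chosen so far, and then choose $y_{ij}\in A_i$ with $\neg\chi(y_{ij},w_j)$ for every $i$. Since $y_{ij}\in S_0$, we have $\chi(y_{ij},w_l)$ for $l>j$. This contradicts Lemma~\ref{lem:triangle}.
\end{proof}

\begin{proposition}\label{prop:ray}
Let $p$ be an unbounded type. Then $p$ does not commute with itself. Moreover, some $S\in p$ carries a definable preorder which makes it a ray, and whose bounded sets are exactly the subsets of $S$ that are bounded in the bornology.
\end{proposition}

\begin{proof}
Take a Morley sequence $y_1,\ldots,y_m$ of $p$, a set $X_u$ containing it, and a continuation $y_{m+1},\ldots,y_{2m}$ which is generic over $u$ and hence outside $X_u$. If $p$ commuted with itself, every permutation of this sequence would have the same type, and the bornology would shatter $\{y_1,\ldots,y_m\}$. For large $m$ this contradicts NIP.

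By Lemma~\ref{lem:decide}(2) there are bounded sets $D_z$ with $\forall^py\,\forall^pz\,(y\in D_z)$. By Lemma~\ref{lem:uniform} there is $S_1\in p$ such that each bounded subset of $S_1$ lies in $D_z$ for generic $z$. Replace $D_z$ by $D_z\cap S_1$. Then $\forall^pz'\,(D_z\subseteq D_{z'})$ for every $z$. Apply Lemma~\ref{lem:uniform} to the formula $D_z\subseteq D_{z'}$, and Lemma~\ref{lem:decide}(1) to the formula $S_1\cap X_u\subseteq D_z$ in the variable $z$. We obtain $S\in p$, with $S\subseteq S_1$, such that:
\begin{enumerate}[(a)]
\item $\bigcup_{z\in E}D_z$ is bounded for every bounded $E\subseteq S$;
\item $E_u=\{z\in S:S_1\cap X_u\not\subseteq D_z\}$ is bounded for every $u$.
\end{enumerate}
For $y,y'\in S$, put $y\sqsubseteq y'$ if every $D_z$ with $z\in S$ that contains $y'$ also contains $y$.

Each element of $S$ lies in some such $D_z$, so $\sqsubseteq$-bounded sets are bounded. Conversely, fix $u$. The set $\bigcup_{z\in E_u}D_z$ is bounded by (a) and (b), and every element of $S$ outside it is a $\sqsubseteq$-upper bound of $S\cap X_u$. As $S$ is unbounded, it follows that the two notions of boundedness agree and that $(S,\sqsubseteq)$ is a ray.
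\end{proof}

A ray $L\subseteq M$ carries the bornology $(\dn u)_{u\in L}$. A \emph{pointed ray} $(L,p)$ is such a ray together with an unbounded type $p$ on it. Then $p$ contains every $\up a$, and every definable subset of $L$ in $p$ is cofinal.

\begin{remark}\label{rem:monotone}
Let $(L,p)$ be a pointed ray and let $(B_{e,t})$, with $t\in L$, be a definable family of bounded subsets of some directed set. Take $S$ from Lemma~\ref{lem:decide}(1) for the formula $x\in B_{e,t}$ in the variable $t$, and put
\[
B'_{e,t}=\bigcap_{s\in S,\ s\geq t}B_{e,s}.
\]
These sets are bounded and increase with $t$, and $\forall^pt\,(x\in B_{e,t})$ implies $\forall^pt\,(x\in B'_{e,t})$. Any monotonicity in the coordinates of $e$ is preserved.
\end{remark}

\begin{lemma}\label{lem:commute}
Let $(L_1,p_1),\ldots,(L_k,p_k)$ be pairwise inequivalent pointed rays. Then $p_i$ commutes with $p_j$ for $i\neq j$. If moreover $L_i\leT P$ for all $i$, then $k\leq\dprk(P)$.
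\end{lemma}

\begin{proof}
Suppose that $p_i$ and $p_j$ do not commute. Lemma~\ref{lem:decide}(2) gives bounded sets $D_z\subseteq L_i$, which we may take downward closed, with $\forall^{p_i}y\,\forall^{p_j}z\,(y\in D_z)$. The set of $y$ with $\forall^{p_j}z\,(y\in D_z)$ is cofinal and downward closed, so it is $L_i$. Remark~\ref{rem:monotone} gives $L_i\leT L_j$, and $L_i\eqT L_j$ by Lemma~\ref{lem:prime}. This proves the first assertion.

Now let $(B^i_u)_{u\in P}$ be an exhaustion of $L_i$. Given any $t_i\in L_i$ for $i\leq k$, some $u$ satisfies $t_i\in B^i_u$ for all $i$, and a generic $t'_i$ is outside $B^i_u$. Hence
\begin{equation}\label{eq:cut}
\exists u\in P\ \bigwedge_{i\leq k}(t_i\in B^i_u\wedge t_i'\notin B^i_u)
\end{equation}
holds when $t_1,\ldots,t_k,t'_1,\ldots,t'_k$ are chosen generically in this order. Build Morley sequences $I_i$ of $p_i$, each over the parameters and the preceding sequences. By commutation they are mutually indiscernible, and \eqref{eq:cut} holds when $t_i,t_i'$ are the first two terms of $I_i$. No $I_i$ is indiscernible over a witness $u$, so $k\leq\dprk(P)$.
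\end{proof}

We come to the bound on growth. It allows us to replace two successive generic choices in a ray by a single one.

\begin{proposition}\label{prop:growth}
Let $(L,p)$ be a pointed ray and let $\theta(x,y,z)$ be a formula, with $x$ a tuple of any length. There is a definable family $(W_y)_{y\in L}$ of subsets of $L$, nonempty for generic $y$, such that for all $x$
\[
\forall^py\,\forall^pz\ \theta(x,y,z)\ \Longrightarrow\ \forall^py\ \forall z\in W_y\ \theta(x,y,z).
\]
\end{proposition}

\begin{proof}
Let $N$ be a small model over which $L$, $p$ and $\theta$ are defined. When Lemmas~\ref{lem:decide} and~\ref{lem:uniform} are applied to data over $N$, the set $S$ can be found over $N$, because its required properties are first-order. Let $\mathcal F$ be the set of $N$-definable families $(F_y)_{y\in L}$ of bounded subsets of $L$.

\medskip\noindent
\emph{Case 1: some $G\in\mathcal F$ satisfies $\forall^py\,(F_y\subseteq G_y)$ for every $F\in\mathcal F$.}

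Take $S$ from Lemma~\ref{lem:decide}(1) for $\theta$ in the variable $z$. Let $F_{x,y}$ be the bounded set $S\setminus\theta(x,y,M)$ if $\forall^pz\,\theta(x,y,z)$, and $\emptyset$ otherwise. The $N$-definable condition $\forall^py\,(F_{x,y}\subseteq G_y)$ holds for all $x$ in $N$, and hence for all $x$. So $W_y=S\setminus G_y$ works.

\medskip\noindent
\emph{Case 2: for every $G\in\mathcal F$ there is $F\in\mathcal F$ with $\forall^py\,(F_y\not\subseteq G_y)$.}

We first prove the following claim, for any $N$-definable type $r$:
\begin{equation}\label{eq:markov}\tag{$\dagger$}
\text{if }y\models p|N,\ z\models p|Ny\text{ and }w\models r|Nz,\text{ then }w\models r|Nyz.
\end{equation}
Let $y_0,z_0,w_0$ be as in the hypothesis, and let $\chi(y,z,w)$ be a formula over $N$ with $\forall^rw\,\chi(y_0,z_0,w)$. We must show $\chi(y_0,z_0,w_0)$. Replacing $\chi$ by $(\forall^rw'\chi(y,z,w'))\to\chi(y,z,w)$, we may assume that $\forall^rw\,\chi(y,z,w)$ holds for all $y$ and $z$.

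For $y\in L$, let $G_y$ be the set of $a\in L$ for which the statement
\[
\forall b\in L\ \forall^rw\ \forall z\in L\ \big(a\leq z\leq b\to\chi(y,z,w)\big)
\]
fails. By Lemma~\ref{lem:uniform}, $G_y$ is bounded, so $G\in\mathcal F$. Take $F$ from the case hypothesis. Let $H_y$ be the set of elements of $L$ that are not upper bounds of $F_y$; it is bounded because $L$ is a ray. For generic $y$, all elements of $L\setminus H_y$ lie above one and the same $a\in F_y\setminus G_y$. Therefore the formula
\[
\chi_1(y,b,w):\quad\forall z\in L\setminus H_y\ \big(z\leq b\to\chi(y,z,w)\big)
\]
satisfies $\forall^py\,\forall^pb\,\forall^rw\,\chi_1$. Apply Lemma~\ref{lem:uniform} again, now to the definable type of $(b,w)$. It gives an $N$-definable $S\in p$ such that
\begin{equation}\label{eq:second}
\forall c\in L\ \forall^pb\ \forall^rw\ \forall y\in S\cap\dn c\ \ \chi_1(y,b,w).
\end{equation}
Since $w_0\models r|Nz_0$, there is $b_0\models p|Nz_0$ with $w_0\models r|Nz_0b_0$. To find it, choose $b$ and then $w$ generically over $Nz_0$, and move $w$ to $w_0$ by an automorphism fixing $Nz_0$. We have $y_0\in S$ and $y_0\leq z_0$, so \eqref{eq:second} with $c=z_0$ gives $\chi_1(y_0,b_0,w_0)$. As $z_0\notin H_{y_0}$ and $z_0\leq b_0$, we get $\chi(y_0,z_0,w_0)$. This proves \eqref{eq:markov}.

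Applying \eqref{eq:markov} repeatedly from the right, with $r$ a power of $p$, we see that a finite sequence is a Morley sequence of $p$ over $N$ as soon as each pair of consecutive terms is one.

Now let $x$ satisfy $\forall^py\,\forall^pz\,\theta(x,y,z)$. We claim that $\theta(x,y,z)$ holds whenever $y\models p|Nx$ and $z\models p|Ny$. If not, then every realization $y$ of $p|Nx$ admits some $z\models p|Ny$ with $\neg\theta(x,y,z)$. Build $y_1,z_1,y_2,z_2,\ldots$ as follows. Let $y_i$ realize $p$ over $Nx$ and all earlier terms. For even $i$, choose $z_i$ in the same way. For odd $i$, choose $z_i\models p|Ny_i$ with $\neg\theta(x,y_i,z_i)$. By the previous paragraph this is a Morley sequence over $N$. So the pairs $(y_i,z_i)$ form an indiscernible sequence along which $\theta(x,\cdot,\cdot)$ alternates, contradicting NIP.

Since $p$ is $N$-definable, the condition $y\models p|Nx$ is a partial type over $N$ in $(x,y)$. By compactness, the hypothesis $z\models p|Ny$ in the claim can be replaced, for all $x$ at once, by a single formula $W(y,z)$ over $N$ with $\forall^py\,\forall^pz\,W(y,z)$. Put $W_y=L\cap W(y,M)$.
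\end{proof}

We now fix a definable directed set $P\subseteq M^n$. By Lemma~\ref{lem:commute} there is a maximal family $(L_1,p_1),\ldots,(L_k,p_k)$ of pairwise inequivalent pointed rays with $L_i\leT P$, and $k\leq\dprk(P)$. Put $Q=L_1\times\cdots\times L_k$. Then $Q\leT P$, and it remains to prove that $P\leT Q$.

For $t=(t^1,\ldots,t^k)\in Q$, we abbreviate $\forall^{p_1}t^1\cdots\forall^{p_k}t^k$ to $\forall^*t$. Call a definable set $Y\subseteq P$ \emph{controlled} if, for some $m\geq1$, there is a definable family $(B_{\bar t})_{\bar t\in Q^m}$ of bounded subsets of $P$ such that
\[
\forall y\in Y\ \forall^*t_1\cdots\forall^*t_m\ \ (y\in B_{\bar t}).
\]
Bounded definable sets are controlled, and so are definable subsets of controlled sets.

\begin{lemma}\label{lem:collapse}
Every controlled set is covered by a definable increasing family $(B_t)_{t\in Q}$ of bounded subsets of $P$.
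\end{lemma}

\begin{proof}
The family witnessing that $Y$ is controlled is indexed by $m$ variables from each $L_i$, and quantifiers belonging to different rays commute. Suppose that at least two variables range over $L_i$. Move the last two, $s$ and $s'$, to the innermost position, and let $e$ denote the other variables. Apply Proposition~\ref{prop:growth} to the formula $y\in B_{e,s,s'}$, with $x=(y,e)$. Replace the family by
\[
B_{e,s}=\bigcap_{s'\in W_s}B_{e,s,s'},
\]
taken to be empty if $W_s$ is empty. These sets are bounded, and each $y\in Y$ still belongs to them generically.

Repeating this leaves one variable from each $L_i$. Now move each variable in turn to the innermost position and apply Remark~\ref{rem:monotone}.
\end{proof}

The next two lemmas are closure properties of controlled sets. They are what we use in place of definable choice.

\begin{lemma}\label{lem:closure}
Let $(Y_s)_{s\in Q}$ be a definable family of controlled sets. If $Y\subseteq P$ is definable and $\forall^*s\,(y\in Y_s)$ for every $y\in Y$, then $Y$ is controlled.
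\end{lemma}

\begin{proof}
Given a formula $\theta(y,d,t)$, let $D_s$ be the set of tuples $d$ such that $\theta(M^n,d,t)$ is a bounded subset of $P$ for all $t\in Q$, and $\forall y\in Y_s\,\forall^*t\ \theta(y,d,t)$. Apply Lemma~\ref{lem:collapse} to $Y_s$ for one $s$ that is generic over the parameters. This gives a parameter-free $\theta$ with $\forall^*s\,(D_s\neq\emptyset)$.

For $y_1,\ldots,y_m\in Y$ and $\eta\subseteq\{1,\ldots,m\}$, put
\[
D^\eta_{s,\bar t}=\{d\in D_s:\text{for all }j\leq m,\ \theta(y_j,d,t_j)\Leftrightarrow j\in\eta\}.
\]
Choose $y_1,\ldots,y_m$, with $m\geq0$ as large as possible, such that
\[
\forall^*s\,\forall^*t_1\cdots\forall^*t_m\ \ (\text{every }D^\eta_{s,\bar t}\text{ is nonempty}).
\]
There is a largest such $m$ by NIP.

Let $y\in Y$. For generic $s$ and $\bar t$, we have $y\in Y_s$ and all the sets $D^\eta_{s,\bar t}$ are nonempty. So, for generic $t$ chosen after them, each of these sets contains some $d$ with $\theta(y,d,t)$. By the maximality of $m$, one of them contains no $d$ with $\neg\theta(y,d,t)$. Hence, for generic $s,\bar t,t$, the point $y$ lies in
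\[
\bigcup_\eta\ \bigcap_{d\in D^\eta_{s,\bar t}}\theta(M^n,d,t),
\]
where $\eta$ ranges over the indices with $D^\eta_{s,\bar t}\neq\emptyset$. These sets are bounded and do not depend on $y$, so $Y$ is controlled.
\end{proof}

\begin{lemma}\label{lem:family}
Let $(Y_a)$ be a definable family of controlled sets. There is a definable increasing family $(Z_v)_{v\in P}$ of controlled sets such that each $Y_a$ lies in some $Z_v$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:collapse} and saturation, finitely many formulas suffice to define the covering families of all the $Y_a$. Combining them, we get a definable family $(B_{e,t})$ of bounded subsets of $P$ such that, for every $a$, some $e$ satisfies $\forall y\in Y_a\,\forall^*t\,(y\in B_{e,t})$.

For $e_1,\ldots,e_m$ and $\eta\subseteq\{1,\ldots,m\}$, put
\[
U^\eta_{\bar t}=\{u\in P:\text{for all }j\leq m,\ B_{e_j,t_j}\subseteq\dn u\Leftrightarrow j\in\eta\}.
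\]
Call $(e_1,\ldots,e_m)$ \emph{free} if
\[
\forall v\in P\ \forall^*t_m\cdots\forall^*t_1\ \ (\text{every }U^\eta_{\bar t}\text{ meets }\up v).
\]
Note that $t_m$ is now quantified first. The empty tuple is free, and NIP bounds the length of free tuples. Fix one of maximal length and define
\[
C_{v,\bar t}=\bigcup_\eta\ \bigcap_{u\in U^\eta_{\bar t}\cap\up v}\dn u,
\qquad
Z_v=\{y\in P:\forall^*t_m\cdots\forall^*t_1\ (y\in C_{v,\bar t})\},
\]
where $\eta$ ranges over the indices with $U^\eta_{\bar t}\cap\up v\neq\emptyset$. Each $C_{v,\bar t}$ is bounded, so each $Z_v$ is controlled. By freeness, no $\eta$ is omitted for generic $\bar t$. Hence $Z_v$ increases with $v$.

Fix $e$. For any $v$ and $t$, apply freeness to an upper bound of $\{v\}\cup B_{e,t}$. It shows that, for generic $\bar t$, every $U^\eta_{\bar t}\cap\up v$ contains an upper bound of $B_{e,t}$. But $(e_1,\ldots,e_m,e)$ is not free. So there is $v$ such that
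\[
\forall^*t\,\forall^*t_m\cdots\forall^*t_1\ \ (\text{some }U^\eta_{\bar t}\cap\up v\text{ consists of upper bounds of }B_{e,t}).
\]
Thus $\forall^*t\,(B_{e,t}\subseteq Z_v)$. If $e$ was chosen for $a$, this gives $Y_a\subseteq Z_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a tuple $c$ of length at most $n$, let $P_c$ be the set of elements of $P$ that begin with $c$. We show that every $P_c$ is controlled, by downward induction on the length of $c$. For length $n$, the set $P_c$ has at most one element.

Suppose that $P_{ca}$ is controlled for all $a\in M$, and let $(Z_v)$ be given by Lemma~\ref{lem:family} for this family. The sets
\[
X_v=\{a\in M:P_{ca}\subseteq Z_v\},\qquad v\in P,
\]
form a bornology on $M$. By Proposition~\ref{prop:ray} and the compactness of the type space,
\[
M=X_{v_0}\cup S_1\cup\cdots\cup S_l,
\]
where each $S_j$ is a ray whose bounded sets are those of the bornology. The family $(S_j\cap X_v)_{v\in P}$ shows that $S_j\leT P$. By the maximality of $L_1,\ldots,L_k$, the ray $S_j$ is equivalent to some $L_i$, and so $S_j\leT Q$.

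Take the union of $X_{v_0}$ with exhaustions of the $S_j$ by $Q$. This is a definable increasing family $(A_s)_{s\in Q}$ which covers $M$, and each $A_s$ lies in some $X_v$. The set $Y_s=\bigcup_{a\in A_s}P_{ca}$ then lies in $Z_v$, so it is controlled. Each element of $P_c$ belongs to $Y_s$ for generic $s$. By Lemma~\ref{lem:closure}, $P_c$ is controlled.

For the empty tuple, this says that $P$ is controlled. Lemma~\ref{lem:collapse} gives $P\leT Q$, and therefore $P\eqT Q$.
\end{proof}

We no longer assume that $\MM$ is saturated. Theorem~\ref{thm:main} and Lemma~\ref{lem:prime} together describe the whole order $\leT$.

\begin{corollary}\label{cor:lattice}
In a dp-minimal structure, the definable cofinal types under $\leT$ are isomorphic to the finite sets of equivalence classes of rays under inclusion. In particular, there is a largest type if and only if there are finitely many classes of rays.
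\end{corollary}

One might hope to replace the rays in Theorem~\ref{thm:main} by linear orders. This is not possible.

\begin{example}\label{ex:braid}
Order $X=\R\times\{0,1\}$ by
\[
(s,i)\leq(t,j)\iff(i=j\text{ and }s\leq t)\ \text{ or }\ s+1\leq t.
\]
This is a ray. The structure $(X,\leq)$ is dp-minimal, since it is definable on a set of dimension one in $(\R,+,<,1)$. We show that $X$ is not equivalent to a finite product of linear preorders definable in $(X,\leq)$.

Otherwise Lemma~\ref{lem:prime}(1) gives a definable chain of bounded, downward closed sets covering $X$. Put $x\sqsubseteq y$ if every member of the chain that contains $y$ also contains $x$. This is a definable linear preorder which extends $\leq$ and has no greatest element. Write $\sim$ for its equivalence relation.

If $h$ is an increasing bijection of $\R$ with $h(t+2)=h(t)+2$, then
\[
(t,0)\mapsto(h(t),1),\qquad(t,1)\mapsto(h(t-1)+1,0)
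\]
is an automorphism of $X$. For $h$ the identity, it exchanges $(s,0)$ and $(s,1)$. If $h(s)=s+\frac12$ and $h(s-\frac12)=s-1$, it exchanges $(s,0)$ and $(s+\frac12,1)$.

Now pass to the lexicographic group $\R\times\R$, an elementary extension of $\R=\{0\}\times\R$. The corresponding extension of $X$ is an ordered sum of copies of $X$. An automorphism of any new copy extends by the identity, and the extension preserves $\sqsubseteq$ because it fixes the parameters. Two points exchanged by such a map are $\sim$-equivalent. Hence
\[
(s,0)\sim(s+\tfrac12,1)\sim(s+\tfrac12,0)
\]
for all $s>\R$. By elementarity the same holds for all large real $s$. Then a single $\sim$-class is cofinal in $X$, so $\sqsubseteq$ has a greatest element, a contradiction.
\end{example}

We have not been able to decide whether every directed set definable in an NIP structure, or even in a structure of finite dp-rank, is equivalent to a finite product of rays of arbitrary arity. The splitting arguments in Lemmas~\ref{lem:closure} and~\ref{lem:family} need only NIP. What is missing are analogues of Propositions~\ref{prop:ray} and~\ref{prop:growth}.

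\section{A sharper form for ordered structures and valued fields}\label{sec:ordered}

The obstruction in Example~\ref{ex:braid} disappears when a suitable linear order is available. A \emph{segment} of an interpretable linear order $\Gamma$ is either a definable nonempty initial segment with no greatest element, or a definable nonempty final segment with no least element, taken with the reverse order.

\begin{lemma}\label{lem:segment}
Let $(L,p)$ be a pointed ray in a dp-minimal monster model, and let $f:M\to\Gamma$ be a definable map. If $f$ is not constant on any set in $p$, then $L$ is equivalent to a segment of $\Gamma$.
\end{lemma}

\begin{proof}
Reversing $\Gamma$ if necessary, we have $\forall^py\,\forall^pz\,(f(y)<f(z))$. Put $C=\{\gamma\in\Gamma:\forall^pz\,(\gamma<f(z))\}$. This is a definable initial segment, and $L'=f^{-1}(C)$ belongs to $p$. It follows that $C$ has no greatest element and that $f(L')$ is cofinal in $C$. So $L'$, preordered through $f$, is a ray equivalent to $C$, and $p$ is unbounded on it. Since $p$ does not commute with itself, Lemma~\ref{lem:commute} shows that $L\eqT L'$.
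\end{proof}

Taking $f$ to be the identity, and transferring from a monster model as before, we obtain the following.

\begin{corollary}\label{cor:ordered}
If $\MM$ is a dp-minimal expansion of a linear order, then the rays in Theorem~\ref{thm:main} can be taken to be segments of $(M,<)$.
\end{corollary}

In an o-minimal expansion of a dense linear order without endpoints, the segments are the \emph{germs}
\[
a^-=((-\infty,a),\leq)\quad(a\in M\cup\{+\infty\}),\qquad
a^+=((a,+\infty),\geq)\quad(a\in M\cup\{-\infty\}).
\]

\begin{corollary}\label{cor:omin}
Let $\MM$ be o-minimal and let $P$ be a definable directed set.
\begin{enumerate}[(1)]
\item $P$ is equivalent to a product of $k\leq\dim P$ pairwise inequivalent germs, which are unique up to equivalence.
\item Two germs are equivalent if and only if there is a definable order isomorphism between intervals that are cofinal in them.
\item If $\MM$ has definable choice, then there is a definable cofinal map to $P$ from this product, and $k$ is the least dimension of a definable cofinal subset of $P$.
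\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Corollary~\ref{cor:ordered}.

For (2), let $(B_t)$ be an exhaustion of $a^-$ by $b^-$. Near $b$, the function $t\mapsto\sup B_t$ is weakly increasing, stays below $a$ and tends to $a$. By the monotonicity theorem \cite{dries} it is continuous and strictly increasing near $b$. The other cases are symmetric, and the converse is clear.

For (3), Remark~\ref{rem:choice} provides the map, and its image is a cofinal set of dimension at most $k$. Every definable cofinal subset is equivalent to $P$, so it has dimension at least $k$ by (1).
\end{proof}

Suppose that $\MM$ is an o-minimal expansion of an ordered group. Translation and negation make every germ equivalent to $0^+$ or to $(+\infty)^-$. These two are equivalent exactly when there is a definable bijection between a bounded and an unbounded interval. By Edmundo \cite{edmundo}, this happens exactly when $\MM$ defines an ordered field on $(M,<)$. So there are precisely two definable cofinal types in that case, and precisely four otherwise. In both cases $0^+\times(+\infty)^-$ is the largest, and by Remark~\ref{rem:choice} this last assertion is \cite[Theorem 8]{atw}.

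\begin{example}
In a pure dense linear order, unary definable functions are piecewise constant or the identity. So the germs $a_1^-,\ldots,a_n^-$ at distinct points are pairwise inequivalent. Their product is a subset of $M^n$ with $n$ factors, which shows that the bound in Theorem~\ref{thm:main} is attained for every $n$. It also shows that there is no largest cofinal type. By contrast, the lexicographic orders used in \cite[Section 3]{atw} to rule out cofinal maps are all equivalent to the single germ $(+\infty)^-$; those examples reflect the failure of definable choice.
\end{example}

\begin{corollary}
In an algebraically closed nontrivially valued field there are exactly four definable cofinal types: a point, the germs $0^+$ and $(+\infty)^-$ of the value group $\Gamma$, and their product.
\end{corollary}

\begin{proof}
Let $(L,p)$ be a pointed ray in a monster model. A definable type that does not commute with itself is not orthogonal to $\Gamma$ \cite[Section 2.9]{hl}. That is, some definable map to $\Gamma$ is nonconstant on every set in $p$. By Lemma~\ref{lem:segment}, $L$ is equivalent to a segment of $\Gamma$. The group $\Gamma$ is a stably embedded pure divisible ordered abelian group, so its segments fall into exactly two classes. Now apply Corollary~\ref{cor:lattice}.
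\end{proof}

\section{Definable topological spaces}\label{sec:top}

A \emph{definable topological space} is a definable set with a topology that has a definable family as a basis. It is \emph{filter-compact} if every definable downward directed family of nonempty closed sets has nonempty intersection. The o-minimal theory of this notion is developed in \cite{atw,ag24}. Theorem~\ref{thm:main} extends the definable first countability of \cite{atw}, and reduces filter-compactness to one-parameter families.

\begin{corollary}
Let $X$ be a definable topological space in a dp-minimal structure $\MM$.
\begin{enumerate}[(1)]
\item Every point of $X$ has a definable decreasing basis of open neighborhoods indexed by a finite product of rays.
\item $X$ is filter-compact if and only if every definable decreasing family of nonempty closed sets indexed by a ray $L\subseteq M$ has nonempty intersection.
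\end{enumerate}
If $\MM$ expands a linear order, the rays can be taken to be segments of $M$. In that case the families in (2) are chains.
\end{corollary}

\begin{proof}
Let $(A_u)_{u\in P}$ be a definable downward directed family of subsets of $X$, and preorder $P$ by reverse inclusion. Take an exhaustion $(B_t)$ of $P$ by a product of rays, and put $A'_t=\bigcap_{u\in B_t}A_u$. This family is definable and decreasing. Each $A'_t$ contains some $A_u$, and each $A_u$ contains some $A'_t$.

For (1), apply this to the basic neighborhoods of the point and take interiors.

For the nontrivial direction of (2), apply it to a family of nonempty closed sets. The sets $A'_t$ are then nonempty and closed, and they have the same intersection as the $A_u$. Intersect over one coordinate of $t$ at a time. By hypothesis, each step gives another decreasing family of nonempty closed sets, so the full intersection is nonempty.

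The last assertion follows from Corollary~\ref{cor:ordered}.
\end{proof}

\begin{thebibliography}{BBKS}

\bibitem[AG21]{ag21} P. And\'ujar Guerrero, \emph{Types, transversals and definable compactness in o-minimal structures}, arXiv:2111.03802.

\bibitem[AG24]{ag24} P. And\'ujar Guerrero, \emph{Definable compactness in o-minimal structures}, arXiv:2405.07112.

\bibitem[AJ]{aj} P. And\'ujar Guerrero and W. Johnson, \emph{Around definable types in $p$-adically closed fields}, arXiv:2208.05815.

\bibitem[ATW]{atw} P. And\'ujar Guerrero, M. E. M. Thomas and E. Walsberg, \emph{Directed sets and topological spaces definable in o-minimal structures}, arXiv:1911.06409.

\bibitem[BBKS]{bbks} M. Bays, O. Ben-Neria, I. Kaplan and P. Simon, \emph{On large externally definable sets in NIP}, arXiv:2205.11792.

\bibitem[DGL]{dgl} A. Dolich, J. Goodrick and D. Lippel, \emph{Dp-minimality: basic facts and examples}, Notre Dame J. Form. Log. 52 (2011).

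\bibitem[vdD]{dries} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem[Ed]{edmundo} M. J. Edmundo, \emph{Structure theorems for o-minimal expansions of groups}, Ann. Pure Appl. Logic 102 (2000).

\bibitem[Fu]{fujita} M. Fujita, \emph{Definable compactness in definably complete locally o-minimal structures}, arXiv:2303.01644.

\bibitem[HL]{hl} E. Hrushovski and F. Loeser, \emph{Non-archimedean tame topology and stably dominated types}, Princeton University Press, 2016.

\bibitem[KOU]{kou} I. Kaplan, A. Onshuus and A. Usvyatsov, \emph{Additivity of the dp-rank}, arXiv:1109.1601.

\bibitem[MP]{mp} E. C. Milner and M. Pouzet, \emph{On the cofinality of partially ordered sets}, in: Ordered Sets, Reidel, 1982.

\bibitem[Ra]{ram} J. Ramakrishnan, \emph{Uniform bounds on growth in o-minimal structures}, Math. Log. Q. 56 (2010).

\bibitem[Ro]{ros} H. P. Rosenthal, \emph{A characterization of Banach spaces containing $\ell^1$}, Proc. Nat. Acad. Sci. U.S.A. 71 (1974).

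\bibitem[Si14]{simon14} P. Simon, \emph{Dp-minimality: invariant types and dp-rank}, J. Symb. Log. 79 (2014), arXiv:1210.4479.

\bibitem[Si15]{guide} P. Simon, \emph{A guide to NIP theories}, Cambridge University Press, 2015.

\bibitem[Si18]{simon18} P. Simon, \emph{Linear orders in NIP structures}, arXiv:1807.07949.

\bibitem[SS]{ss} P. Simon and S. Starchenko, \emph{On forking and definability of types in some dp-minimal theories}, J. Symb. Log. 79 (2014).

\bibitem[Tu]{tukey} J. W. Tukey, \emph{Convergence and uniformity in topology}, Princeton University Press, 1940.

\end{thebibliography}

\end{document}
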